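\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}

\begin{document}

\title[Centers of mass: a short proof]{A short proof of the sharp bound for the distance between the centers of mass of a planar convex body and its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Ryabogin, and Yaskin showed that, along any direction, the centers of mass of a planar convex body and of its boundary differ by at most $\frac16$ of the corresponding width. We deduce this from two elementary lemmas on concave functions. The same argument lowers the bound by $\frac14$ of the ratio of the area to the perimeter, and the factor $\frac14$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A planar convex body $\Omega$, that is, a compact convex subset of $\mathbb R^2$ with interior points, has two natural centers of mass. The point $c(\Omega)$ corresponds to the area measure on $\Omega$, and the point $c(\partial\Omega)$ to the arc length on $\partial\Omega$. How large can the gap between them be in comparison with the size of $\Omega$?

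The problem comes from \cite[Problem A25]{CFG}. Nazarov, Ryabogin, and Yaskin \cite{NRY} proved that for every unit vector $\theta$,
\begin{equation}\label{width}
\bigl|\langle c(\partial\Omega)-c(\Omega),\theta\rangle\bigr|\le\frac16\,w_\Omega(\theta),
\end{equation}
where $w_\Omega(\theta)$ is the width of $\Omega$ in the direction $\theta$. No width exceeds the diameter $d(\Omega)$, and the perimeter $P$ of $\Omega$ is at least $2d(\Omega)$, so \eqref{width} yields
\begin{equation}\label{diam}
|c(\partial\Omega)-c(\Omega)|\le\frac16\,d(\Omega)\le\frac1{12}\,P .
\end{equation}

We know of two earlier proofs of \eqref{width}. The original one cuts $\Omega$ along a longest chord orthogonal to $\theta$, and needs six lemmas followed by a case analysis of inequalities in several parameters. The second is due to Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY}, who found the sharp constant in every dimension. In the plane, they average over all directions of chords to reduce \eqref{width} to a comparison of the variances of a convex and a concave function. That comparison takes four lemmas, including an approximation by convex combinations of special piecewise affine functions.

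The proof below uses chords of one direction only, and it needs neither approximation nor optimization over parameters. It gives the stronger estimate
\begin{equation}\label{strong}
\bigl|\langle c(\partial\Omega)-c(\Omega),\theta\rangle\bigr|\le\frac16\,w_\Omega(\theta)-\frac{A}{4P},
\end{equation}
where $A$ is the area of $\Omega$.

We work with the perimeters of the two pieces into which a moving line cuts $\Omega$. The concavity of such a perimeter is Lemma 6 of \cite{NRY}. The description of both area and arc length by this pair of concave functions appears, in different notation, in Kukushkin's work on mean distances \cite[Section 2]{K}; our Lemma \ref{caps} and identities \eqref{sumdiff} are essentially contained there. The new step is to write the chord length as a sum of two non-negative concave functions, one for each piece, and to estimate their first moments separately. The only result we use without proof is Cauchy's formula for the perimeter.

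\section{Example}

As observed in \cite{NRY}, thin triangles show that \eqref{width} and \eqref{diam} are sharp. For the triangle with vertices $(0,\pm\varepsilon)$ and $(1,0)$, the center of mass is $(\frac13,0)$. As $\varepsilon\to0$, the center of mass of the boundary tends to $(\frac12,0)$, the horizontal width remains $1$, the diameter tends to $1$, and the perimeter tends to $2$.

To test the last term of \eqref{strong}, fix $\delta\in(0,\frac13]$ and let $\Omega$ be the quadrilateral with vertices $(0,0)$, $(3\delta,0)$, $(1,N)$, $(0,\delta N)$, where $N$ is large. Its horizontal width is $1$. The diagonal through the origin splits it into triangles of areas $\frac32\delta N$ and $\frac12\delta N$, whose centers of mass have abscissas $\frac13+\delta$ and $\frac13$. Hence $A=2\delta N$, and $c(\Omega)$ has abscissa $\frac13+\frac34\delta$. As $N\to\infty$, the side lengths divided by $N$ tend to $0$, $1$, $1-\delta$, $\delta$. Thus $A/P\to\delta$, and the abscissa of $c(\partial\Omega)$ tends to
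$$
\frac12\cdot\frac{1+3\delta}{2}+\frac{1-\delta}{2}\cdot\frac12=\frac12+\frac\delta2 .
$$
For $\theta=(1,0)$, both sides of \eqref{strong} therefore tend to $\frac16-\frac\delta4$, so the factor $\frac14$ cannot be increased.

\section{Outline of the proof of the upper bound}

Both sides of \eqref{strong} are multiplied by the same factor under a similarity. So we may take $\theta=(1,0)$ and suppose that $\Omega$ projects onto the segment $[0,1]$ of the $x$-axis. Write $c_a$ for the abscissa of $c(\Omega)$ and $c_p$ for that of $c(\partial\Omega)$. It suffices to prove that
\begin{equation}\label{goal}
c_p-c_a\le\frac16-\frac{A}{4P},
\end{equation}
because the reflection in the line $x=\frac12$ changes the sign of $c_p-c_a$.

For $0<t<1$, let $P_-(t)$ and $P_+(t)$ be the full perimeters of the convex bodies
$$
\Omega_t^-=\Omega\cap\{x\le t\},\qquad \Omega_t^+=\Omega\cap\{x\ge t\},
$$
so that their common side is counted in both. Define
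$$
f(t)=\frac{P_-(t)}{P}-t,\qquad g(t)=\frac{P_+(t)}{P}-(1-t).
$$

We shall see that $f+g$ is proportional to the length of the vertical chord, and so determines $c_a$, while the integral of $g-f$ equals $2c_p-1$. Thus $c_p$ can exceed $\frac12$ only on account of $g$. But $g(t)\le t$, so the mass of $g$ cannot sit too far to the left, and this makes $c_a$ exceed $\frac13$ by at least as much.

\section{Two elementary lemmas}

\begin{lemma}\label{caps}
The functions $f$ and $g$ are concave and non-negative on $(0,1)$, and $g(t)\le t$.
\end{lemma}

\begin{proof}
By Cauchy's formula (see \cite{BF}), the perimeter of a planar convex body $K$ equals $\frac12\int_{S^1}w_K(u)\,du$. Hence the perimeter is monotone under inclusion and linear under Minkowski combinations with positive coefficients. Since $\Omega$ is convex,
$$
(1-\lambda)\Omega_s^\pm+\lambda\Omega_t^\pm\subset\Omega^\pm_{(1-\lambda)s+\lambda t}\qquad\text{for } s,t,\lambda\in(0,1).
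$$
Therefore $P_\pm$ are concave, and so are $f$ and $g$.

The homothety with ratio $t$ centered at a leftmost point of $\Omega$ maps $\Omega$ into $\Omega_t^-$, so $f(t)\ge0$. The homothety with ratio $1-t$ centered at a rightmost point maps $\Omega$ into $\Omega_t^+$, so $g(t)\ge0$. Finally, $P_+(t)\le P$, which means that $g(t)\le t$.
\end{proof}

Part (i) of the next lemma is the planar case of Minkowski's classical bound for the center of mass \cite[\S 34]{BF}. We obtain both parts by the standard device of comparison with a simpler figure of the same area, also used in \cite[Lemmas 1 and 4]{NRY}.

\begin{lemma}\label{moment}
Let $\varphi$ be concave and non-negative on $(0,1)$, and let $m=\int_0^1\varphi(t)\,dt$.
\begin{enumerate}
\item[(i)] We have $\int_0^1t\varphi(t)\,dt\ge\frac13m$.
\item[(ii)] If $\varphi(t)\le t$ for all $t$, then $\int_0^1t\varphi(t)\,dt\ge\frac13m+\frac23m^2$.
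\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $m>0$, and we extend $\varphi$ to $[0,1]$ by continuity. Put $r=0$ in case (i) and $r=2m$ in case (ii), where $\varphi(t)\le t$ ensures that $r\le1$. Let $\tau$ be the function on $[0,1]$ whose graph bounds from above the triangle with vertices $(0,0)$, $(r,2m)$, $(1,0)$. This triangle has area $m$, and its center of mass has abscissa $\frac{1+r}3$. So in both cases the claim is that $\int_0^1t(\varphi-\tau)\,dt\ge0$.

Suppose that $\varphi(t_0)>\tau(t_0)$ for some $t_0\in(0,1)$. Then $t_0>r$: this is trivial in case (i), and in case (ii) we have $\tau(t)=t\ge\varphi(t)$ on $[0,r]$. Hence $\tau$ is affine on $[t_0,1]$ and $\tau(1)=0$. The difference $\varphi-\tau$ is then concave on $[t_0,1]$ and non-negative at both ends, so it is non-negative on all of $[t_0,1]$.

Let $s$ be the infimum of such points $t_0$, with $s=1$ if there are none. Then $\varphi\le\tau$ on $(0,s)$ and $\varphi\ge\tau$ on $(s,1)$. As $\varphi$ and $\tau$ have equal integrals,
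\[
\int_0^1t(\varphi-\tau)\,dt=\int_0^1(t-s)(\varphi-\tau)\,dt\ge0.\qedhere
\]
\end{proof}

\section{Proof of inequality (\ref{goal})}

For $0<t<1$, let $\ell(t)$ be the length of the chord $\Omega\cap\{x=t\}$, and let $L(t)$ be the length of the arc $\partial\Omega\cap\{x>t\}$. By Fubini's theorem,
$$
A=\int_0^1\ell(t)\,dt,\qquad c_a=\frac1A\int_0^1t\ell(t)\,dt,\qquad c_p=\frac1P\int_0^1L(t)\,dt,
$$
whether or not $\Omega$ has vertical sides. Since $P_-=P-L+\ell$ and $P_+=L+\ell$, we have
\begin{equation}\label{sumdiff}
f(t)+g(t)=\frac{2\ell(t)}{P},\qquad g(t)-f(t)=\frac{2L(t)}{P}-2(1-t).
\end{equation}
Put $a=\int_0^1f(t)\,dt$ and $b=\int_0^1g(t)\,dt$. Integration of \eqref{sumdiff} gives
$$
a+b=\frac{2A}{P}>0,\qquad c_p=\frac12+\frac{b-a}{2}.
$$
By Lemma \ref{caps}, part (i) of Lemma \ref{moment} applies to $f$ and part (ii) applies to $g$. Hence
$$
c_a=\frac1{a+b}\int_0^1t\bigl(f(t)+g(t)\bigr)\,dt\ge\frac13+\frac{2b^2}{3(a+b)}.
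$$
Subtracting, we obtain
$$
c_p-c_a\le\frac16+\frac{b-a}{2}-\frac{2b^2}{3(a+b)}=\frac16-\frac{3a^2+b^2}{6(a+b)}.
$$
This already proves \eqref{width}. Moreover, $4(3a^2+b^2)=3(a+b)^2+(3a-b)^2$, so the last fraction is at least $\frac{a+b}{8}=\frac{A}{4P}$. This proves \eqref{goal}, and with it \eqref{strong}. \qed

\section{Concluding remarks}

By \eqref{strong}, inequality \eqref{width} is always strict, and only thin bodies come close to equality. Indeed, let $\rho$ be the inradius of $\Omega$. Every support line is at distance at least $\rho$ from the center of an inscribed disk, so $A\ge\frac12\rho P$. If the left-hand side of \eqref{width} is at least $(\frac16-\varepsilon)w_\Omega(\theta)$, then \eqref{strong} gives $\rho\le8\varepsilon\,w_\Omega(\theta)$.

Lemma \ref{caps} depends on the linearity of the perimeter under Minkowski addition. Surface area lacks this property in dimensions three and higher, and our argument does not recover the results of \cite{MRTY} there.

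\begin{thebibliography}{MRTY}

\bibitem[BF]{BF}
T.~Bonnesen and W.~Fenchel, \emph{Theory of Convex Bodies}, BCS Associates, Moscow, Idaho, 1987.

\bibitem[CFG]{CFG}
H.~T.~Croft, K.~J.~Falconer, and R.~K.~Guy, \emph{Unsolved Problems in Geometry}, Springer, New York, 1991.

\bibitem[K]{K}
M.~Kukushkin, \emph{The Zaporozhets--Tarasov inequality for an arbitrary planar convex body}, arXiv:2608.14833 (2026).

\bibitem[MRTY]{MRTY}
S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko, and V.~Yaskin, \emph{The sharp bound on the distance between the centers of mass of a convex body and its boundary}, arXiv:2611.11635 (2026).

\bibitem[NRY]{NRY}
F.~Nazarov, D.~Ryabogin, and V.~Yaskin, \emph{On the maximal distance between the centers of mass of a planar convex body and its boundary}, Discrete Comput. Geom. (2024); arXiv:2305.15646.

\end{thebibliography}

\end{document}
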